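# A Gaussian comparison proof of Wasserstein contraction in RCD(K,∞) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savaré proved that the heat flow of an RCD(K,∞) space satisfies $W_p(H_t\mu,H_t\nu)\le e^{-Kt}W_p(\mu,\nu)$ for all $p\in[1,\infty]$. His proof rests on the self-improvement of the Bakry–Émery condition, obtained through a measure-valued $\Gamma_2$ calculus. We give a short proof of the full theorem that uses no self-improvement. It consists of two maximum principles for $\Phi^{-1}(P_tu)$, where $\Phi$ is the Gaussian distribution function. The self-improved gradient estimate follows as a by-product.

## 1. Introduction

Let $K\in\mathbb R$ and let $(X,d,m)$ be an RCD(K,∞) space in the sense of [S]. Thus $(X,d)$ is a complete separable length space, $m$ has full support and satisfies $m(B_r(\bar x))\le c_1e^{c_2r^2}$, the condition CD(K,∞) holds, and the Cheeger energy is quadratic. We assume neither local compactness nor $m(X)<\infty$.

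Let $H_t$ be the heat flow on the set $\mathscr P(X)$ of Borel probability measures, and put $\varrho_{t,x}=H_t\delta_x$. For a continuous nondecreasing $h:[0,\infty)\to[0,\infty)$, set
$$
\mathcal C_h(\mu,\nu)=\min_{\pi}\int h(d(x,y))\,d\pi(x,y)\in[0,\infty],\qquad h_{Kt}(s)=h(e^{Kt}s),
$$
where $\pi$ ranges over the couplings of $\mu$ and $\nu$.

**Theorem 1** (Savaré [S, Theorem 4.4]). *For all $t\ge0$, $x,y\in X$ and $\mu,\nu\in\mathscr P(X)$:*

*(i) $W_\infty(\varrho_{t,x},\varrho_{t,y})\le e^{-Kt}d(x,y)$;*

*(ii) $\mathcal C_{h_{Kt}}(H_t\mu,H_t\nu)\le\mathcal C_h(\mu,\nu)$ for every $h$ as above;*

*(iii) $W_p(H_t\mu,H_t\nu)\le e^{-Kt}W_p(\mu,\nu)$ for every $p\in[1,\infty]$.*

### Previous proofs

On Riemannian manifolds the contraction is due to von Renesse and Sturm [RS]. On RCD spaces, the case $p=2$ and the corresponding $L^2$ gradient estimate are due to Ambrosio, Gigli and Savaré [AGS1]. Starting from there, Savaré takes the following steps.

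1. He proves that the Cheeger energy is quasi-regular, and uses capacities to construct $\Gamma_2(f)$ as a measure.
2. He proves a multivariate chain rule for this measure.
3. Following Bakry [B], he applies it to polynomials in several functions and obtains a Hessian bound.
4. He deduces the $L^1$ gradient estimate
$$
\sqrt{\Gamma(P_tf)}\le e^{-Kt}P_t\sqrt{\Gamma(f)}.\tag{1}
$$
5. He concludes by Kuwada's duality [Ku, AGS2], which uses the Hopf–Lax semigroup, and by a measurable selection of couplings.

The later treatments of self-improvement that I know keep this scheme. The second-order calculus in [GP] uses the measure-valued $\Gamma_2$ and Bakry's polynomials. Picerni's recent proof of (1) [P] uses a polynomial in only two functions, but still passes through quasi-regularity and the measure-valued $\Gamma_2$.

### What is new

The proof below has the same starting point and uses **none of steps 1–5**. It needs the chain rule only for functions of one variable, and Bochner's inequality only in its unimproved form.

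The idea is easiest to see for $K=0$. If $\Phi(v_t)$ solves the heat equation, then $\dot v=Lv-v\Gamma(v)$. This equation propagates the bound $\Gamma(v_t)\le\lambda_t^2$, where $\dot\lambda=-\lambda^3$. For $r>0$, *that same bound says exactly that $\Phi(v_t+r\lambda_t)$ is a subsolution of the heat equation*. Taking $r=d(x,y)$, we get
$$
P_t\Phi(v_0)(x)=\Phi(v_t(x))\le\Phi(v_t(y)+r\lambda_t)\le P_t\Phi(v_0+r\lambda_0)(y).
$$
When $\Phi(v_0)$ tends to an indicator function, this becomes the dual form of (i).

Several ingredients have smooth antecedents. The two inequalities above are versions of the reverse and direct Gaussian isoperimetric inequalities of Bakry and Ledoux [BL]; see [Ko] for the direct one along Ricci flow. Bakry, Gentil and Ledoux [BGL, §§3–4] combined them on weighted manifolds to prove the set inequality (6) below and Wasserstein contraction. Our Section 4 follows their argument. In [BGL], however, both Gaussian inequalities rest on (1). On closed manifolds, Bamler [Ba, Theorem 4.1] proves the gradient bound for $v_t$ by the classical maximum principle.

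The contribution here is to obtain both inequalities, in the nonsmooth setting, from the $L^2$ gradient estimate alone. The first comes from an energy estimate, and the second follows from the first by the subsolution observation.

Sections 3 and 4 contain the whole proof of Theorem 1. Section 5, which is not needed for it, recovers (1) for general Dirichlet forms. The Hessian bounds of [S, Theorem 3.4] are bypassed, and we do not reprove them in full.

## 2. Standard facts

We use the following basic properties of RCD(K,∞) spaces. They come from [AGS1, §§4 and 6], [AGMR] and [AGS2, §§2–3], and they are also the input of [S]. Inequalities between functions hold $m$-a.e. unless stated otherwise.

**(F1)** Twice the Cheeger energy is a strongly local symmetric Dirichlet form $\mathcal E$ with dense domain $\mathbb V\subset L^2(m)$. It has a carré du champ $\Gamma:\mathbb V\times\mathbb V\to L^1$, with $\mathcal E(f,g)=\int\Gamma(f,g)\,dm$. Its Markov semigroup $P_t=e^{tL}$ satisfies $P_t1=1$. We write $\Gamma(f)=\Gamma(f,f)$.

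**(F2)** $\Gamma(P_tf)\le e^{-2Kt}P_t\Gamma(f)$ for all $f\in\mathbb V$.

**(F3)** A $\lambda$-Lipschitz function $f$ with bounded support lies in $\mathbb V$, and $\Gamma(f)\le\lambda^2$. Conversely, a bounded $f\in\mathbb V$ with $\Gamma(f)\le\lambda^2$ has a $\lambda$-Lipschitz representative.

**(F4)** $H_t\mu=\int\varrho_{t,x}\,d\mu(x)$. For $f\in C_b(X)$, the function $x\mapsto\int f\,d\varrho_{t,x}$ is a continuous representative of $P_tf$. We always use this representative.

To allow $m(X)=\infty$, extend $\Gamma$ and $L$ by letting them vanish on constants, and put
$$
\mathcal A=\{f\in\mathbb V+\mathbb R:\ f,\ \Gamma(f)\in L^\infty\},\qquad \mathcal D=D(L)+\mathbb R .
$$
We use the usual Leibniz and chain rules [BH, Chapter I, §§6–7], in particular the following.

- If $f\in\mathcal A$ and $g\in\mathbb V$, then $fg\in\mathbb V$. Since $\Gamma(f,g)^2\le\Gamma(f)\Gamma(g)$, the map $\Gamma(f,\cdot):\mathbb V\to L^2$ is bounded.
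- If $f\in\mathcal A$ and $\theta$ is smooth near a compact interval containing the range of $f$, then $\theta(f)\in\mathcal A$ and $\Gamma(\theta(f),\cdot)=\theta'(f)\Gamma(f,\cdot)$. If also $f\in\mathcal D$, then $\theta(f)\in\mathcal D$ and $L\theta(f)=\theta'(f)Lf+\theta''(f)\Gamma(f)$.
- If $g\in\mathbb V$ and $a\ge0$, then $(g-a)_+\in\mathbb V$ and $\Gamma((g-a)_+,\cdot)=1_{\{g>a\}}\Gamma(g,\cdot)$.

Finally, we use Kantorovich duality [V, Theorem 5.10(i)]. For a continuous cost $c\ge0$ on $X\times X$, the minimal transport cost from $\mu$ to $\nu$ is attained and equals
$$
\sup\Big\{\int\phi\,d\mu-\int\chi\,d\nu:\ \phi,\chi\in C_b(X),\ \ \phi(x)-\chi(y)\le c(x,y)\text{ for all }x,y\Big\}.
$$

## 3. Gaussian comparison

This section uses only (F1) and (F2). We first differentiate (F2) at time zero to get Bochner's inequality. The regularity statement in the lemma is known [S, Lemma 3.2]; we give a direct proof.

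**Lemma 2.** *Let $f\in\mathcal A\cap\mathcal D$ with $Lf\in\mathbb V$. Then $w=\Gamma(f)$ belongs to $\mathbb V$, and*
$$
\mathcal E(w,\psi)\le-2\int\big(\Gamma(f,Lf)+Kw\big)\psi\,dm\qquad\text{for all }0\le\psi\in\mathbb V.\tag{2}
$$

*Proof.* Note that $w\in L^1\cap L^\infty$. For $\tau>0$, positivity of $\Gamma$ and (F2) give
$$
w+2\Gamma(f,P_\tau f-f)\le\Gamma(P_\tau f)\le e^{-2K\tau}P_\tau w .
$$
Hence
$$
\frac{w-P_\tau w}{\tau}\le-2\Gamma\Big(f,\frac{P_\tau f-f}{\tau}\Big)+\frac{e^{-2K\tau}-1}{\tau}P_\tau w.\tag{3}
$$
As $\tau\downarrow0$, we have $(P_\tau f-f)/\tau\to Lf$ in $\mathbb V$. So the right side of (3) converges in $L^2$ to $-2\Gamma(f,Lf)-2Kw$.

Testing (3) against $w\ge0$ shows that $\tau^{-1}\int w(w-P_\tau w)\,dm$ stays bounded. By the spectral theorem, $w\in\mathbb V$. Testing (3) against $\psi$ and letting $\tau\downarrow0$ gives (2). ∎

Let $\Phi(z)=(2\pi)^{-1/2}\int_{-\infty}^ze^{-s^2/2}ds$, so that $\Phi''(z)=-z\Phi'(z)$. Given $\lambda_0>0$, define $\lambda_t>0$ by
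$$
\lambda_t^{-2}=e^{2Kt}\lambda_0^{-2}+2\int_0^te^{2Ks}\,ds,\qquad\text{so that}\qquad\dot\lambda=-K\lambda-\lambda^3 .
$$

**Proposition 3.** *Let $v_0\in\mathcal A$ with $\Gamma(v_0)\le\lambda_0^2$, and put $v_t=\Phi^{-1}(P_t\Phi(v_0))$. Then $v_t\in\mathcal A$, and for all $t,r\ge0$:*

*(a) $\Gamma(v_t)\le\lambda_t^2$;*

*(b) $\Phi(v_t+re^{Kt}\lambda_t)\le P_t\Phi(v_0+r\lambda_0)$.*

The constants come from the model $L=\partial_x^2-Kx\partial_x$ on $\mathbb R$ with $v_0(x)=\lambda_0x$, where both statements are equalities.

*Proof.* We work on a bounded time interval.

**The equations.** Put $u_t=P_t\Phi(v_0)$, $\theta=\Phi^{-1}$ and
$$
w_t=\Gamma(v_t)=\theta'(u_t)^2\,\Gamma(u_t).
$$
The functions $u_t$ take values in a fixed compact subinterval of $(0,1)$, and $\Gamma(u_t)$ is uniformly bounded by (F2). So $v_t\in\mathcal A$, and $|v_t|\sqrt{w_t}\le M$ for some constant $M$.

Up to a fixed additive constant, $u_t$ is a continuous curve in $\mathbb V$. For $t>0$ it is $C^1$, with $u_t\in\mathcal D$ and $\dot u=Lu\in\mathbb V$. The chain rule gives $v_t\in\mathcal D$, $\dot v=\theta'(u)Lu\in\mathbb V$, and
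$$
\dot v=Lv-vw.\tag{4}
$$
Lemma 2 applied to $u_t$ gives $\Gamma(u_t)\in\mathbb V$, hence $w_t\in\mathbb V$. Therefore $Lv=\dot v+vw\in\mathbb V$, and Lemma 2 applies to $v_t$ as well.

The curve $w_t$ is continuous in $L^1$ and uniformly bounded, so it is continuous in $L^2$. For $t>0$ it is differentiable in $L^2$, with
$$
\dot w=2\Gamma(v,\dot v)=2\Gamma(v,Lv)-2v\Gamma(v,w)-2w^2.\tag{5}
$$
To justify this, write the difference quotient of $\Gamma(u_t)$ as $\Gamma\big(u_{t+\tau}+u_t,(u_{t+\tau}-u_t)/\tau\big)$. Both arguments converge in $\mathbb V$, and the first has uniformly bounded $\Gamma$. By dominated convergence the quotient tends to $2\Gamma(u,\dot u)$ in $L^2$. The product rule and (4) now give (5).

**Proof of (a).** Put
$$
\psi_t=(w_t-\lambda_t^2)_+,\qquad N(t)=\int\psi_t^2\,dm=\lambda_t^4\int(w_t/\lambda_t^2-1)_+^2\,dm .
$$
The functional $g\mapsto\int(g-1)_+^2\,dm$ is $C^1$ on $L^2$. Thus $N$ is continuous, is differentiable for $t>0$, and satisfies $N(0)=0$. For $t>0$ we have $\psi_t\in\mathbb V\cap L^1$, and (5) and (2) give
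$$
\begin{aligned}
\tfrac12N'&=\int\psi\,(\dot w+2K\lambda^2+2\lambda^4)\,dm\\
&\le-\mathcal E(w,\psi)-2\int\psi\,v\,\Gamma(v,w)\,dm-2K\int\psi\,(w-\lambda^2)\,dm-2\int\psi\,(w^2-\lambda^4)\,dm .
\end{aligned}
$$
The last integral is nonnegative. Moreover $\Gamma(w,\psi)=\Gamma(\psi)$ and $\psi\Gamma(v,w)=\psi\Gamma(v,\psi)$. Therefore
$$
\tfrac12N'\le\int\Big(-\Gamma(\psi)+2M\psi\sqrt{\Gamma(\psi)}\Big)dm-2KN\le(M^2-2K)N .
$$
Gronwall's lemma gives $N\equiv0$, which is (a).

**Proof of (b).** Put $c_s=re^{Ks}\lambda_s\ge0$, so that $\dot c=-\lambda^2c$, and let $g_s=\Phi(v_s+c_s)$. By the chain rule, (4) and (a),
$$
\dot g-Lg=\Phi'(v+c)\big[\dot v+\dot c-Lv+(v+c)w\big]=c\,\Phi'(v+c)\,(w-\lambda^2)\le0 .
$$
Hence $\frac d{ds}P_{t-s}g_s=P_{t-s}(\dot g_s-Lg_s)\le0$ for $0<s<t$. It follows that $g_t\le P_tg_0$, which is (b).

When $m(X)=\infty$, these derivatives are taken in $L^2\oplus\mathbb R$. Indeed, if $v_0-a\in\mathbb V$, then $g_s-\Phi(a+c_s)$ is a continuous curve in $L^2$, which for $s>0$ is differentiable and lies in $D(L)$. ∎

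## 4. Proof of Theorem 1

Fix $t>0$ and $x,y\in X$, and put $r=e^{-Kt}d(x,y)$. We claim that, for every nonempty compact $A\subset X$,
$$
\varrho_{t,x}(A)\le\varrho_{t,y}(A^r),\qquad\text{where }A^r=\{z:d(z,A)\le r\}.\tag{6}
$$

For $n\ge1$, (F3) allows us to apply Proposition 3 with
$$
v_0=n-n^2\min\{d(\cdot,A),\,r+1\},\qquad\lambda_0=n^2 .
$$
By (F4), $v_t$ and both sides of (b) are continuous. Since $m$ has full support, (b) holds everywhere, and $v_t$ is $\lambda_t$-Lipschitz by (a) and (F3). Thus
$$
\int\Phi(v_0)\,d\varrho_{t,x}=\Phi(v_t(x))\le\Phi\big(v_t(y)+re^{Kt}\lambda_t\big)\le\int\Phi(v_0+rn^2)\,d\varrho_{t,y}.
$$
As $n\to\infty$, we have $\Phi(v_0)\to1_A$ and $\Phi(v_0+rn^2)\to1_{A^r}$ at every point. Dominated convergence gives (6).

**Proof of (ii).** Let $\phi,\chi\in C_b(X)$ satisfy $\phi(x')-\chi(y')\le h(e^{Kt}d(x',y'))$ for all $x',y'$. Put $k=h(d(x,y))$ and let $s\in\mathbb R$.

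If $A\subset\{\phi>s\}$ is compact, then $A^r\subset\{\chi+k>s\}$, because $h$ is nondecreasing. By (6) and inner regularity,
$$
\varrho_{t,x}(\phi>s)\le\varrho_{t,y}(\chi+k>s).
$$
Since this holds for every $s$, we get $\int\phi\,d\varrho_{t,x}\le\int(\chi+k)\,d\varrho_{t,y}$. That is,
$$
P_t\phi(x)-P_t\chi(y)\le h(d(x,y))\qquad\text{for all }x,y\in X .
$$
Integrating against an optimal coupling of $\mu$ and $\nu$, and using (F4), gives
$$
\int\phi\,dH_t\mu-\int\chi\,dH_t\nu\le\mathcal C_h(\mu,\nu).
$$
Kantorovich duality now yields (ii).

**Proof of (iii) and (i).** For $p<\infty$, take $h(s)=s^p$ in (ii). For $p=\infty$ we may assume $R=W_\infty(\mu,\nu)<\infty$, and we take $h(s)=(s-R)_+$. Then $\mathcal C_h(\mu,\nu)=0$. By (ii), some coupling of $H_t\mu$ and $H_t\nu$ is concentrated on $\{d\le e^{-Kt}R\}$. This proves (iii). Statement (i) is the case $p=\infty$, $\mu=\delta_x$, $\nu=\delta_y$. ∎

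## 5. Self-improvement as a by-product

Proposition 3 also gives [S, Corollary 3.5], with no topology on $X$ and no quasi-regularity assumption. Write $|\nabla f|=\sqrt{\Gamma(f)}$.

**Theorem 4.** *Let $\mathcal E$ be a Dirichlet form on a σ-finite measure space, with the properties listed in (F1) and (F2). Then*
$$
\Gamma(P_tf)^\alpha\le e^{-2\alpha Kt}P_t\big(\Gamma(f)^\alpha\big)\qquad\text{for all }f\in\mathbb V,\ t\ge0,\ \alpha\in[\tfrac12,1].
$$

*Proof.* By Jensen's inequality it suffices to treat $\alpha=\frac12$. For $\tau>0$, put
$$
\sigma_\tau^2=2\int_0^\tau e^{2Ks}ds,\qquad V_\tau f=P_\tau(f^2)-(P_\tau f)^2 .
$$
The identity $V_\tau f=2\int_0^\tau P_s\Gamma(P_{\tau-s}f)\,ds$ and (F2) give the standard local Poincaré inequalities (see [AGS2, Corollary 2.3]):
$$
\sigma_\tau^2\,\Gamma(P_\tau f)\le V_\tau f\quad(f\in L^2),\qquad V_\tau f\le e^{-2K\tau}\sigma_\tau^2\,P_\tau\Gamma(f)\quad(f\in\mathbb V).\tag{7}
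$$

**Step 1: functions with values in $[0,1]$.** Inequality (b) is an equality at $r=0$. Differentiating there gives $e^{Kt}\lambda_t\Phi'(v_t)\le\lambda_0P_t\Phi'(v_0)$. Together with (a), this yields
$$
|\nabla P_t\Phi(v_0)|\le e^{-Kt}\lambda_0\,P_t\Phi'(v_0).
$$
By (a) again, $|\nabla v_\tau|\le\lambda_\tau\le1/\sigma_\tau$. So we may replace $(v_0,\lambda_0)$ by $(v_\tau,1/\sigma_\tau)$. Let $I=\Phi'\circ\Phi^{-1}$, extended continuously by $I(0)=I(1)=0$. We obtain
$$
\sigma_\tau|\nabla P_{t+\tau}u|\le e^{-Kt}P_t\,I(P_\tau u)\tag{8}
$$
for every $u\in\mathcal A$ with values in a compact subinterval of $(0,1)$.

Now let $u\in L^2$ with $0\le u\le1$. By the first inequality in (7), estimate (8) applies to $\varepsilon+(1-2\varepsilon)P_\varepsilon u$. As $\varepsilon\downarrow0$, the left side converges in $L^2$ and the right side converges weakly* in $L^\infty$. Hence (8) holds for $u$.

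**Step 2: summing over level sets.** Write a nonnegative simple function in $L^2$ as $f=\sum_ja_j1_{E_j}$, with $a_j>0$ and $E_1\supset E_2\supset\cdots$ of finite measure. For almost every $x$, the numbers $p_j=P_\tau1_{E_j}(x)\in[0,1]$ are nonincreasing in $j$.

Let $Z$ be a standard normal variable and put $Y=\sum_ja_j1_{\{Z>-\Phi^{-1}(p_j)\}}$. Then
$$
\mathbb EY=P_\tau f(x),\qquad\mathbb EY^2=\sum_{i,j}a_ia_jp_{\max(i,j)}=P_\tau(f^2)(x),\qquad\mathbb E[ZY]=\sum_ja_jI(p_j).
$$
By Cauchy–Schwarz, $\sum_ja_jI(p_j)=\operatorname{Cov}(Z,Y)\le\sqrt{V_\tau f(x)}$. Applying (8) to each $1_{E_j}$ and summing gives
$$
\sigma_\tau|\nabla P_{t+\tau}f|\le e^{-Kt}P_t\sqrt{V_\tau f}.
$$
Both sides are continuous maps of $f$ from $L^2$ to $L^2$, so this holds for all $0\le f\in L^2$.

If $0\le f\in\mathbb V$, the second inequality in (7) gives
$$
|\nabla P_{t+\tau}f|\le e^{-K(t+\tau)}P_t\sqrt{P_\tau\Gamma(f)} .
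$$
As $\tau\downarrow0$, $P_\tau\Gamma(f)\to\Gamma(f)$ in $L^1$, and we obtain (1). For general $f\in\mathbb V$, apply this to $f_+$ and $f_-$ and use $|\nabla f_+|+|\nabla f_-|=|\nabla f|$. ∎

**Remark.** Differentiating (1) gives the weak form of the inequality $\Gamma(\Gamma(f))\le4\Gamma(f)\big(\Gamma_2(f)-K\Gamma(f)\big)$ of [B, S]. Let $f$ and $w$ be as in Lemma 2, let $\varepsilon>0$, and put $\rho=\sqrt{\varepsilon+w}$. By (1) and Jensen's inequality,
$$
e^{2K\tau}\Gamma(P_\tau f)-w\le(P_\tau\rho)^2-\rho^2=2\rho\,(P_\tau\rho-\rho)+(P_\tau\rho-\rho)^2 .
$$
Since $\rho-\sqrt\varepsilon\in\mathbb V$, we have $\|P_\tau\rho-\rho\|_2^2=o(\tau)$. Test against $0\le\psi\in\mathbb V\cap L^\infty$, divide by $2\tau$, and let $\tau\downarrow0$. The result is
$$
\int\frac{\Gamma(w)}{4(\varepsilon+w)}\,\psi\,dm\le-\frac12\mathcal E(w,\psi)-\int\big(\Gamma(f,Lf)+Kw\big)\psi\,dm .
$$
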